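\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Covering $\times N$-invariant sets with tubes via Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Py\"or\"al\"a, Shmerkin, Suomala and Wu proved that a proper closed
$\times N$-invariant subset of $[0,1]^d$ is a finite union of sets, each having
a projection onto a line of Hausdorff dimension less than $1$. In particular,
the Sierpi\'nski carpet is tube-null. We give a proof of about one page, which
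uses only the Weierstrass approximation theorem and the integral of a finite
Riesz product. It also makes the decomposition and the dimension bound explicit.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\ge2$ and $N\ge2$. A \emph{tube} of width $w$ consists of the
points of $\R^d$ within distance $w$ of a given line. A set is \emph{tube-null}
when it has countable covers by tubes, of widths $w_i$, with $\sum_i w_i^{d-1}$
as small as we please.

These sets arose in the localisation problem for spherical Fourier means:
Carbery, Soria and Vargas \cite{CSV} showed that the means of an $L^2$ function
vanishing on the unit ball can diverge on any prescribed tube-null subset of the
ball. Dimension alone says little about which sets are tube-null. Every set of
dimension less than $d-1$ is, but Shmerkin and Suomala \cite{SS} constructed
counterexamples in each dimension from $d-1$ to $d$. Harangi \cite{Harangi}
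settled the case of the Koch curve by splitting it into three parts, each with a
projection of dimension less than $1$.

Py\"or\"al\"a, Shmerkin, Suomala and Wu \cite{PSSW} found a splitting of this
kind for all non-trivial sets invariant under the map $T_N(x)=Nx \bmod 1$, among
them the Sierpi\'nski carpet. Our purpose is to give an elementary proof of
their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{PSSW}}]\label{thm:main}
For every closed $T_N$-invariant set $K\subsetneq[0,1]^d$, one can find a number
$c<1$, a finite set $\cV\subset\Z^d\setminus\{0\}$ and a decomposition
\[
K=\bigcup_{v\in\cV}E_v
\]
such that, for each $v\in\cV$, the orthogonal projection of $E_v$ onto the line
$\R v$ has Hausdorff dimension less than $c$.
\end{theorem}

The proof also yields the covering statement \cite[Corollary 1.2]{PSSW}, with
all widths equal.

\begin{corollary}\label{cor:tubes}
For $K$ as above there are $s<1$ and $C<\infty$ such that, for every $n\ge1$,
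the $N^{-n}$-neighbourhoods of at most $CN^{sn}$ hyperplanes cover $K$.
Consequently $K$ is tube-null.
\end{corollary}

The argument in \cite{PSSW} is ergodic-theoretic. It shows that every invariant
measure on $K$ has a rational projection that is not absolutely continuous,
converts this into a drop in dimension through the weak separation condition,
makes the drop uniform by semicontinuity, and returns from measures to sets by a
theorem of Bowen. O'Regan \cite{ORegan} later gave a shorter, discretised
argument for tube-nullity, with covers at a single scale. It retains the
compactness argument for invariant measures, and continues with projected
iterated function systems, self-similar measures, Shannon entropy and the method
of types.

None of these tools is needed below. The idea is as follows. Since $K$ misses a
ball, some trigonometric polynomial $p$ of mean zero is at least $1$ on $K$. By
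invariance,
\[
p(x)+p(Nx)+\dots+p(N^{n-1}x)\ge n\qquad(x\in K).
\]
Each term of $p$ depends on a single projection $t=\langle v,x\rangle$. So for
one of finitely many $v$, a lacunary sum $\sum_{k<n}\cos(2\pi N^kt+\theta)$ is
of order $n$. Such a sum is almost constant at scale $N^{-n}$, and a Riesz
product shows that it can be this large only on an exponentially small
proportion of the intervals of that length.

The ingredients have clear precedents. Selecting the directions by Fourier
coefficients is the starting point of \cite{PSSW}, and our polynomial $p$ is a
pointwise counterpart of the test function used in \cite[\S5.3]{PSSW} to bound
the number of directions. Sorting points by a statistic that is atypical in some
direction goes back to \cite{Harangi,PSSW}, and the estimate for lacunary sums
is classical. What is new, as far as we know, is that these can be joined
directly, along each finite orbit.

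The constant $c$ in \cite{PSSW} comes from compactness and is not estimated
there. With a concrete choice of $p$, we obtain the following.

\begin{proposition}\label{prop:explicit}
If $[0,1]^d\setminus K$ contains an open ball of radius $\alpha$, then
Theorem~\ref{thm:main} holds with
\[
\cV=\bigl\{v\in\Z^d: 0<\|v\|_\infty<\sqrt d/\alpha\bigr\}
\quad\text{and any}\quad
c>1-\frac{1}{50\log N}\Bigl(\frac{\alpha}{3\sqrt d}\Bigr)^{2d}.
\]
\end{proposition}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:lac} contains the
estimate on the line, and Section~\ref{sec:proof} derives
Theorem~\ref{thm:main} and Corollary~\ref{cor:tubes} from it.
Section~\ref{sec:remarks}, on which those proofs do not depend, contains the
proof of Proposition~\ref{prop:explicit} and two remarks.

\section{Preliminaries}\label{sec:prel}

Logarithms are natural. We write $P_v(x)=\langle v,x\rangle$. For $v\ne0$ this
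map differs from the orthogonal projection onto $\R v$ by a similarity, so the
two give images of the same Hausdorff dimension. We assume that
$K\neq\varnothing$, and use its invariance only in the form
\begin{equation}\label{eq:inv}
N^kx\in K+\Z^d\qquad(x\in K,\ k\ge0).
\end{equation}

\emph{Periodic} means $\Z^d$-periodic, and the \emph{mean} of a periodic
function is its integral over $[0,1]^d$. The one result we quote is the
Weierstrass approximation theorem: every continuous periodic function
$\R^d\to\R$ is a uniform limit of real trigonometric polynomials. Taking real
parts in the Fourier expansion of a real trigonometric polynomial $p$ of mean
zero gives
\begin{equation}\label{eq:p}
p(x)=\sum_{v\in\cV}a_v\cos\bigl(2\pi P_v(x)+\theta_v\bigr),
\end{equation}
where $\cV=\{v:\widehat p(v)\ne0\}$ is a finite subset of $\Z^d\setminus\{0\}$,
$a_v=|\widehat p(v)|>0$ and $\theta_v=\arg\widehat p(v)$.

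\section{Lacunary sums and Hausdorff dimension}\label{sec:lac}

For $\theta,t\in\R$ and $n\ge1$, let
\[
S_n^\theta(t)=\sum_{k=0}^{n-1}\cos(2\pi N^kt+\theta).
\]

\begin{proposition}\label{prop:lac}
Let $\theta\in\R$, $0<\delta\le1$ and $s=1-\delta^2/(2\log N)$. Then the set
$A_n=\{t\in\R:S_n^\theta(t)\ge\delta n\}$ meets at most $e^{2\pi}N^{sn}$ of the
intervals $[jN^{-n},(j+1)N^{-n}]$, $0\le j<N^n$. The set of points that belong
to infinitely many $A_n$ has Hausdorff dimension at most $s$.
\end{proposition}

The bound \eqref{eq:moment} below is a case of Azuma's inequality for
multiplicative systems \cite{Azuma}, and we include its proof. For Riesz
products see \cite[Chapter V, \S7]{Zygmund}, and for their connection with
Hausdorff dimension see Peyri\`ere \cite{Peyriere}.

\begin{proof}
By convexity, $e^{\delta u}\le\cosh\delta+u\sinh\delta$ for $|u|\le1$. Hence
\begin{equation}\label{eq:moment}
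\begin{split}
\int_0^1e^{\delta S_n^\theta(t)}\,dt
&\le\int_0^1\prod_{k=0}^{n-1}
 \bigl(\cosh\delta+\sinh\delta\,\cos(2\pi N^kt+\theta)\bigr)\,dt\\
&=(\cosh\delta)^n\le e^{\delta^2n/2}.
\end{split}
\end{equation}
To see the equality, expand the product into exponentials. Apart from
$(\cosh\delta)^n$, every term has a frequency $\pm N^{k_1}\pm\dots\pm N^{k_r}$
with $r\ge1$ and $k_1<\dots<k_r$. This integer is not divisible by $N^{k_1+1}$,
so it is non-zero and the term integrates to $0$.

The derivative of $S_n^\theta$ is at most $2\pi\sum_{k<n}N^k\le2\pi N^n$ in
absolute value. Thus $S_n^\theta\ge\delta n-2\pi$ throughout any interval of
length $N^{-n}$ that meets $A_n$. If $A_n$ meets $J$ of the intervals in the
statement, then \eqref{eq:moment} gives
\[
JN^{-n}e^{\delta^2n-2\pi\delta}\le e^{\delta^2n/2},
\qquad\text{so}\qquad
J\le e^{2\pi}N^ne^{-\delta^2n/2}=e^{2\pi}N^{sn}.
\]

For any $m$, these intervals with $n\ge m$ cover all points of $[0,1]$ that lie
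in infinitely many $A_n$. If $s'>s$, the sum of the $s'$-th powers of their
lengths is at most $e^{2\pi}\sum_{n\ge m}N^{(s-s')n}$, which tends to $0$ as
$m\to\infty$. Since each $A_n$ is $1$-periodic, the dimension bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A trigonometric polynomial that is positive on $K$}

\begin{lemma}\label{lem:poly}
There is a real trigonometric polynomial $p$ of mean zero such that $p\ge1$ on
$K+\Z^d$.
\end{lemma}

\begin{proof}
As $K$ is a proper closed subset of $[0,1]^d$, it misses an open ball in
$(0,1)^d$, and then so does $K+\Z^d$. Hence some multiple $f$ of the continuous
periodic function $\dist(\cdot,K+\Z^d)$ has mean $3$. Choose a real
trigonometric polynomial $q$ with $|f-q|\le1$ everywhere. Its mean $m$ is at
least $2$, and $q\le1$ on $K+\Z^d$. Take $p=m-q$.
\end{proof}

\subsection{The decomposition of $K$}\label{ss:decomp}

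Write $p$ in the form \eqref{eq:p}, and set
\[
\delta=\Bigl(\sum_{v\in\cV}a_v\Bigr)^{-1},\qquad s=1-\frac{\delta^2}{2\log N}<1.
\]
Note that $\delta\le1$, because $p\ge1$ somewhere. For $x\in K$ and $n\ge1$,
\eqref{eq:inv} and Lemma~\ref{lem:poly} give
\[
\sum_{v\in\cV}a_v\,S_n^{\theta_v}(P_v(x))=\sum_{k=0}^{n-1}p(N^kx)\ge n.
\]
Therefore
\begin{equation}\label{eq:key}
S_n^{\theta_v}(P_v(x))\ge\delta n\quad\text{for some }v=v(x,n)\in\cV.
\end{equation}
Since $\cV$ is finite, for each $x\in K$ one $v$ serves for infinitely many $n$.
In other words, $K$ is the union of the sets
\[
E_v=\bigl\{x\in K: S_n^{\theta_v}(P_v(x))\ge\delta n
\text{ for infinitely many }n\bigr\},\qquad v\in\cV.
\]
By Proposition~\ref{prop:lac}, $\dimh P_v(E_v)\le s$. This proves
Theorem~\ref{thm:main}, with any $c\in(s,1)$.\qed

\begin{proof}[Proof of Corollary \ref{cor:tubes}]
Fix $n$. Each $P_v(K)$ is bounded, so by Proposition~\ref{prop:lac} and
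periodicity, $O(N^{sn})$ intervals of length $N^{-n}$ cover the points of
$P_v(K)$ at which $S_n^{\theta_v}\ge\delta n$. By \eqref{eq:key}, their
preimages under the maps $P_v$, $v\in\cV$, cover $K$. As $|v|\ge1$, each
preimage lies in the $N^{-n}$-neighbourhood of a hyperplane. Within the unit
cube, such a neighbourhood is covered by $O(N^{(d-2)n})$ tubes of width
$2N^{-n}$. The resulting cover has $\sum_iw_i^{d-1}=O(N^{(s-1)n})$, which tends
to $0$.
\end{proof}

\section{Remarks and further results}\label{sec:remarks}

\subsection{Explicit bounds}

We replace Lemma~\ref{lem:poly} by a formula. It multiplies a product of
Fej\'er--Korovkin kernels \cite{Korovkin} by a factor that is non-positive
outside the hole, a device familiar from linear programming bounds for packings
(see e.g.\ \cite{CE}).

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Let $y$ be the centre of the ball and let $M=\lceil\sqrt d/\alpha\rceil\ge2$.
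The non-negative trigonometric polynomial
\[
u(t)=\frac2M\Bigl|\sum_{k=1}^{M-1}\sin\frac{\pi k}{M}\,e^{2\pi ikt}\Bigr|^2
\]
has degree $M-2$ and mean $\frac2M\sum_{k=0}^{M-1}\sin^2\frac{\pi k}M=1$, and
\[
\int_0^1u(t)\cos(2\pi t)\,dt
=\frac2M\sum_{k=0}^{M-1}\sin\frac{\pi k}{M}\sin\frac{\pi(k+1)}{M}
=\cos\frac\pi M.
\]
Put
\[
U(x)=\prod_{j=1}^du(x_j),\qquad h(x)=\sum_{j=1}^d\sin^2(\pi x_j),\qquad
\psi=(4\alpha^2-h)\,U.
\]
The mean of $hU$ is
$\frac d2(1-\cos\frac\pi M)\le\frac{d\pi^2}{4M^2}\le\frac52\alpha^2$. So the
mean $m$ of $\psi$ is at least $\frac32\alpha^2$, while every Fourier
coefficient of $\psi$ has modulus at most
$\int_{[0,1]^d}|\psi|\le\frac{13}2\alpha^2\le5m$.

For $x\in K+\Z^d$ we have $h(x-y)\ge4\dist(x-y,\Z^d)^2\ge4\alpha^2$, and hence
$\psi(x-y)\le0$. Thus $p(x)=1-\psi(x-y)/m$ satisfies the conclusion of
Lemma~\ref{lem:poly}. Its frequencies obey
$\|v\|_\infty\le M-1<\sqrt d/\alpha$, so there are at most
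$(3\sqrt d/\alpha)^d$ of them, and $a_v\le5$ for each. Now \S\ref{ss:decomp}
applies with $\delta\ge\frac15(\alpha/(3\sqrt d))^d$, and we let
$E_v=\varnothing$ for the unused vectors $v$.
\end{proof}

For a self-similar set obtained by omitting some of the $N^d$ digits, we may
take $\alpha=1/(2N)$. Then $\|v\|_\infty<2\sqrt d\,N$, which sharpens the bound
$O_{\varepsilon,d}(N^{1+\varepsilon})$ of \cite[\S5.3]{PSSW}.

\subsection{Directions that cannot be omitted}

Suppose that $K$ contains a relatively open piece of a hyperplane with normal
$v$. If $v'$ is not parallel to $v$, the preimage under $P_{v'}$ of a Lebesgue
null set has measure zero in that hyperplane. So $\cV$ must contain a multiple
of $v$. For an integer $R\ge2$, the invariant set
$\{x\in[0,1]^d:Rx_1+x_2\in\Z\}$ misses a ball of radius $1/(4R)$ in the cube and
requires the direction $(R,1,0,\dots,0)$. The order $1/\alpha$ in
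Proposition~\ref{prop:explicit} is therefore optimal.

The Sierpi\'nski carpet is known to contain segments of slope $2$
\cite{DCT}. Indeed, it contains $\{(t,2t):0\le t\le\frac12\}$, because $3^kt$
and $2\cdot3^kt$ never both lie in $(\frac13,\frac23)+\Z$. In particular,
horizontal, vertical and diagonal tubes, which the proof sketch in the arXiv
version of \cite{ORegan} proposes for the carpet, do not suffice.

\subsection{Moving holes}

Let $F\subsetneq[0,1]^d$ be closed and let $y_0,y_1,\ldots\in\R^d$ be arbitrary.
Theorem~\ref{thm:main} and Corollary~\ref{cor:tubes} remain true for
\[
K=\{x\in[0,1]^d: N^kx-y_k\in F+\Z^d\text{ for all }k\ge0\},
\]
although this set need not be invariant. Apply Lemma~\ref{lem:poly}, which does
not use invariance, to $F$, and sum $p(N^kx-y_k)$ in \S\ref{ss:decomp}. The
$k$-th cosine then has phase $\theta_v-2\pi P_v(y_k)$, and the proof of
Proposition~\ref{prop:lac} is unchanged when the phase depends on $k$.

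\end{document}
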